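\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Linear normal lambda terms to all orders:\\
Stokes jump, Airy zeros and the shape of a random term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodini showed, with computer assistance, that the number \(a_n\) of closed
\(\beta\)-normal linear \(\lambda\)-terms with \(n\) variable occurrences is
equivalent to \((n-1)!\,A_0^{-n}/(8\pi)\), where \(A_0=\ln2-\frac12\). We
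obtain the complete asymptotic expansion of \(a_n\), by a proof that uses no
computer. It proceeds in powers of \(n^{-1/3}\) and \(\log n\):
\[
a_n=\frac{(n-1)!}{8\pi A_0^{\,n}}\Bigl(1+\kappa\Bigl(\frac{A_0}n\Bigr)^{1/3}
+\frac{b_2}{n^{2/3}}-\frac{A_0\log n}{3n}+\frac{b_3}n+\cdots\Bigr).
\]
The constant \(\kappa\approx2.17899\) is \(-4^{4/3}\pi^2\) times the
regularised sum of \(\Ai'(z)^2\) over the zeros of the Airy function. The
expansion is uniform in a complex weight on free variables, up to the turning
point. This gives the asymptotic number of terms with \(m\to\infty\)
abstractions and any number of free variables. We also find the limit law of
the depth of a random node and a law of large numbers for the height. These
results settle the three conjectures in Bodini's paper, two of them with
corrected constants.
\end{abstract}

\section{Introduction and main results}

A \(\lambda\)-term is \emph{linear} if each abstraction binds exactly one
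variable occurrence, and \emph{normal} if no abstraction is applied to an
argument. Free occurrences carry no names. Let \(a_{n,k}\) be the number of
linear normal terms with \(n\) variable occurrences, \(k\) of them free, and
put \(a_n=a_{n,0}\). Such a term has \(n-k\) abstractions. It is either an
abstraction or a spine \(x\,N_1\cdots N_p\) with \(p\ge0\). If \(\varepsilon\)
marks abstractions and \(w\) free occurrences, this gives
\begin{equation}\label{eq:core}
F=\varepsilon\,\partial_wF+\frac w{1-F},\qquad
F=\sum_{m\ge0}\varphi_m(w)\,\varepsilon^m,\qquad
\varphi_m(w)=\sum_{k\ge0}a_{m+k,k}\,w^k .
\end{equation}
In particular \(a_n=\varphi_n(0)\). Following \cite{Bod}, we write
\[
r=\sqrt{1-4w},\qquad A=\int_0^r\frac{s^2\,ds}{1+s},\qquad
\mu=\frac r{(1+r)^2},\qquad A_0=\ln2-\tfrac12,\qquad\lambda=\frac1{A_0},
\]
so that \(A=A_0\) and \(\mu=\frac14\) at \(w=0\). The main theorem of \cite{Bod}
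is \(a_n\sim(n-1)!\,\lambda^n/(8\pi)\), without a rate of convergence.

Let \(z_1>z_2>\cdots\) be the zeros of \(\Ai\), and define
\begin{equation}\label{eq:Z}
\mathcal Z=\lim_{N\to\infty}\Bigl(\sum_{k=1}^N\Ai'(z_k)^2
-\frac1{2\pi^2}\Bigl(\frac{3\pi(4N+1)}8\Bigr)^{4/3}\Bigr),
\qquad\kappa=-4^{4/3}\pi^2\mathcal Z .
\end{equation}
Numerically \(\mathcal Z\approx-0.0347704\) and \(\kappa\approx2.17899\).

\begin{theorem}\label{thm:intro}
There are real polynomials \(P_j\), with \(\deg P_j\le\lfloor j/3\rfloor\),
such that for every \(J\ge1\)
\[
a_n=\frac{(n-1)!\,\lambda^n}{8\pi}
\Bigl(\sum_{j<J}\frac{P_j(\log n)}{n^{j/3}}
+O\Bigl(\frac{(\log n)^{\lfloor J/3\rfloor}}{n^{J/3}}\Bigr)\Bigr).
\]
Here \(P_0=1\), \(P_1=\kappa A_0^{1/3}\), and the coefficient of \(\log n\) in
\(P_3(\log n)\) is \(-A_0/3\).
\end{theorem}

This is the case \(w=0\) of the next theorem.

\begin{theorem}\label{thm:w}
There are polynomials \(P_j(w;\cdot)\) of degree at most
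\(\lfloor j/3\rfloor\) such that for every \(J\ge1\)
\[
\varphi_n(w)=\frac{\mu}{2\pi}\,\frac{(n-1)!}{A^n}
\Bigl(\sum_{j<J}\frac{P_j(w;\log n)}{n^{j/3}}
+O\Bigl(\frac{(\log n)^{\lfloor J/3\rfloor}}{n^{J/3}}\Bigr)\Bigr),
\]
uniformly for complex \(w\ne\frac14\) with \(|w|\le\frac14\), and for \(w\) in
compact subsets of \((-\infty,\frac14)\). Here \(P_0=1\),
\(P_1=\kappa A^{1/3}\), \(P_2\) is a constant multiple of \(A^{2/3}\), and the
coefficient of \(\log n\) in \(P_3\) is \(-A/3\).
\end{theorem}

The uniformity near \(w=\frac14\) allows any number of free variables.

\begin{theorem}\label{thm:free}
Let \(m\to\infty\). If \(k\) is fixed, then \(a_{m+k,k}\sim a_{m+k}/k!\). If
\(k\to\infty\), at any rate, then
\[
a_{m+k,k}\sim\frac{(m-1)!\;\mu}{(2\pi)^{3/2}\,\varsigma\,A^m\,w^k},
\qquad\varsigma^2=-m\,(w\partial_w)^2\log A,
\]
where \(w\in(0,\frac14)\) is the unique solution of \(r(1-r)/(2A)=k/m\).
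Moreover \(\sum_ka_{n,k}t^k\sim e^ta_n\) as \(n\to\infty\), for every fixed
\(t\).
\end{theorem}

Finally, view a term as a syntax tree with its root at depth \(0\). Put
\[
H(r)=\int_r^1\frac{s(1+s^2)}{(1+s)^2}\,ds,\qquad
\varpi_{\rm var}(r)=\varpi_{\rm app}(r)=\frac{1-r}{2(1+r)},\qquad
\varpi_{\rm abs}(r)=\frac{r^2}{1+r}.
\]

\begin{theorem}\label{thm:depth}
Take a uniform closed linear normal term with \(n\) variable occurrences, and
in it a uniform node of a given type (variable, application or abstraction).
The depth of this node, divided by \(n\), converges in law and in all moments
to \(\lambda H(R)\), where \(R\) has density \(\lambda\varpi_{\rm type}\) on
\([0,1]\). The mean depths of a variable and of an arbitrary node are
equivalent to \(\alpha n\) and \(\beta n\), with
\[
\alpha=\lambda^2\bigl(2\ln^22-\tfrac{11}{12}\bigr)\approx1.18586,\qquad
\beta=\lambda^2\bigl(2\ln^22+\tfrac73\ln2-\tfrac{61}{24}\bigr)\approx0.98062 .
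\]
The height of the term, divided by \(n\), converges in probability to
\(\lambda(4\ln2-\frac52)\approx1.41130\).
\end{theorem}

The paper \cite{Bod} ends with three conjectures. The first is the leading
term of Theorem~\ref{thm:w} for \(w\in[0,\frac14)\). The second is the case
\(J=2\) of Theorem~\ref{thm:intro}, and the third is the linear growth of the
two mean depths. The constants in the last two were fitted numerically, as
\(\kappa=2.1795\pm0.0001\), \(\alpha\approx1.18622\) and
\(\beta\approx0.98086\). The exact values above correct these fits by a few
units in the fourth decimal place.

\paragraph{Related work.}
Equation \eqref{eq:core} is, up to a change of variables, a system of
Zeilberger \cite{Zei}. Its WKB form, the action \(A\), the prefactor \(\mu\)
and the Airy equation at the turning point come from Bodini \cite{Bod}. His
proof goes through a positive recurrence and an exact computation up to rank
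\(700\); ours is independent of it. Linear terms that need not be normal were
counted in \cite{BGJ}, several of their parameters were studied in \cite{BSZ},
and their depth profile was determined in \cite{BodDepth}.

The analytic tools are classical. Estimates along progressive paths are as in
Olver \cite{Olver}. Reading the coefficients of a divergent series from the
jumps between sectorial solutions is the Cauchy--Heine argument behind the
Ramis--Sibuya theorem \cite[Ch.~XI]{HS}. Matching at a turning point is treated
in general by Fruchard and Sch\"afke \cite{FrSch}, and expansions in
\(\varepsilon^{1/3}\) and \(\log\varepsilon\) are familiar from relaxation
oscillations \cite{MR}. We prove the versions that we need.

\paragraph{Outline.}
Section~\ref{sec:action} rewrites \eqref{eq:core} in the action coordinate.
Section~\ref{sec:disp} expresses \(\varphi_n\) through the difference of two
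true solutions, and Section~\ref{sec:jump} expands this difference to all
orders. Section~\ref{sec:kappa} evaluates \(\kappa\) and completes the proof of
Theorems~\ref{thm:intro} and~\ref{thm:w}. Sections~\ref{sec:free}
and~\ref{sec:depth} prove Theorems~\ref{thm:free} and~\ref{thm:depth}.
Section~\ref{sec:open} lists open problems.

\section{The equation in the action coordinate}\label{sec:action}

With \(y=1-F\), equation \eqref{eq:core} reads
\begin{equation}\label{eq:abel}
\varepsilon\,y\,\partial_wy=y^2-y+w .
\end{equation}
Hence \(\varphi_0=\frac{1-r}2\), and for \(m\ge1\)
\begin{equation}\label{eq:rec}
r\varphi_m=\sum_{i=1}^{m-1}\varphi_i\varphi_{m-i}+\partial_w\varphi_{m-1}
-\sum_{i+j=m-1}\varphi_i\,\partial_w\varphi_j .
\end{equation}
Since \(\partial_w=-\frac2r\partial_r\), induction shows that each
\(\varphi_m\) is a Laurent polynomial in \(r\), and that \(\varphi_m=O(1/r)\)
as \(r\to\infty\) for \(m\ge1\).

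Let \(\rho=(3A)^{1/3}=r-\frac14r^2+\cdots\), and consider the star-shaped
domains
\[
\Omega=\{\rho:\ \rho^3/3\notin\pm i[2\pi,\infty)\},\qquad
\Omega_0=\{\rho:\ |\Im\rho^3/3|<\pi\}.
\]
The following lemma is a variant of the continuation result of \cite[\S4]{Bod}.

\begin{lemma}\label{lem:r}
The inverse germ \(r(\rho)=\rho+\frac14\rho^2+\cdots\) extends holomorphically
to \(\Omega\), where \(r/\rho\) and \(1+r\) do not vanish.
\end{lemma}

\begin{proof}
The germ satisfies \(r^2r'=\rho^2(1+r)\) and
\((1+r)e^{r^2/2-r}=e^{\rho^3/3}\). Continue it along a radial segment of
\(\Omega\). Away from the origin, \(e^{\rho^3/3}\) stays away from \(1\) on
this segment, so \(r\) stays away from \(0\). Then \(r'\) is bounded, and the
continuation reaches the end of the segment. The second identity also excludes
\(r=-1\).
\end{proof}

For \(\Re r\ge0\) we have
\begin{equation}\label{eq:f}
A=r^3f(r),\qquad f(r)=\int_0^1\frac{t^2\,dt}{1+rt},\qquad
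\Re f>0,\qquad|f|\le\tfrac13 .
\end{equation}
So \(\rho=r(3f)^{1/3}\) maps the disc \(|w|\le\frac14\), where
\(|r|\le\sqrt2\), to a compact subset of \(\Omega_0\). Real \(w<\frac14\)
correspond to \(\rho>0\), which also lies in \(\Omega_0\). In both cases
\(r(\rho)=\sqrt{1-4w}\), by analytic continuation.

At fixed \(\varepsilon\) we take \(\xi=A/\varepsilon\) as independent variable.
We write \(\eta=(3\varepsilon\xi)^{1/3}\) for the running value of \(\rho\), and
put
\[
F=\frac{1-r}2-\frac r2\,V,\qquad
\gamma(\eta)=\frac r{1+r},\qquad b(\eta)=\frac{\eta\,r'(\eta)}{3r},
\qquad r=r(\eta).
\]
The functions \(\gamma\) and \(b\) are holomorphic in \(\Omega\). Since
\(\varepsilon\partial_w=-2\gamma\,d/d\xi\), equation \eqref{eq:abel} becomes
\begin{equation}\label{eq:V}
\frac{dV}{d\xi}=G(V,\eta,\xi):=-\frac{V(2+V)}{2(1+\gamma V)}-\frac{b\,(1+V)}\xi,
\qquad\frac{d\eta}{d\xi}=\frac\eta{3\xi}.
\end{equation}
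As \(G=-V+O(V^2)+O(1/\xi)\), there is a unique formal solution
\(\hat V=\sum_{m\ge1}V_m(\eta)\xi^{-m}\). Its coefficients are holomorphic in
\(\Omega\), and \(V_1=-b\). By uniqueness in \eqref{eq:rec},
\begin{equation}\label{eq:phiV}
\varphi_m(w)=-\frac r2\,A^{-m}\,V_m(\rho)\qquad(m\ge1).
\end{equation}

\section{Sectorial solutions and a dispersion relation}\label{sec:disp}

Fix a compact set \(\mathcal K\subset\Omega_0\). All estimates are uniform in
\(\rho\in\mathcal K\). For such \(\rho\), the closed disc with centre
\(A=\rho^3/3\) and radius \(|A|\) contains \(0\) but neither of \(\pm2\pi i\).
Being convex, it misses \(\pm i[2\pi,\infty)\). So there is \(K>1\) for which
\[
\mathcal K'=\{\eta:\ \eta^3=t\rho^3\text{ for some }\rho\in\mathcal K,\ |t-1|\le K\}
\]
is a compact star-shaped subset of \(\Omega\). Fix \(1<K_1<K_0<K\). Choose
\(\delta>0\) and \(X\ge2\) such that \(|1+\partial_VG|\le\frac14\) for
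\(|V|\le\delta\), \(\eta\in\mathcal K'\) and \(|\xi|\ge X/2\). We shall increase
\(X\) finitely many times.

Call a polygonal path \emph{progressive} if it lies in \(|\xi|\ge X/2\) and its
segments make angles at most \(\pi/3\) with the positive real direction. We
write \(\ell\) for the arc length from its initial point.

\begin{lemma}\label{lem:lin}
On a progressive path, let \(W'=(-1+e)W+g\), with \(|e|\le\frac14\) and
\(|g|\le B|\xi|^a\) for a real \(a\). Then
\[
|W|\le|W_{\rm init}|\,e^{-\ell/4}+C_aB|\xi|^a,
\]
where \(C_a\) depends only on \(a\). On a path coming from \(-\infty\) there is
a unique solution of polynomial growth, and it satisfies
\(|W|\le C_aB|\xi|^a\).
\end{lemma}

\begin{proof}
We have \(d|W|/d\ell\le-\frac14|W|+|g|\). Since \(|\xi|\ge1\), we also have
\(|\xi(\ell')|^a\le|\xi(\ell)|^a(1+|\ell-\ell'|)^{|a|}\). Both claims follow by
variation of constants.
\end{proof}

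A path is \emph{admissible for \(x\)} if it is progressive, ends at \(x\), and
stays in the disc \(|\xi-x|\le K|x|\). On it we set
\(\eta=\rho\,(\xi/x)^{1/3}\), with the continuous determination equal to
\(\rho\) at the end point. Thus \(\eta\in\mathcal K'\), and \(x=A/\varepsilon\)
is the value of \(\xi\) at the point \(w\) under study.

\begin{lemma}\label{lem:sol}
Let \(X\) be large. On any admissible path, the solution of \eqref{eq:V} that
vanishes at the initial point exists up to \(x\) and satisfies
\(|V|\le C/|\xi|\le\delta/2\). If \(\tilde V\) is Lipschitz on the path, with
\(|\tilde V|\le\delta\) and \(|\tilde V'-G(\tilde V,\eta,\xi)|\le B|\xi|^a\),
then
\begin{equation}\label{eq:compare}
|V-\tilde V|\le2\delta e^{-\ell/4}+C_aB|\xi|^a .
\end{equation}
In particular, for every \(N\),
\begin{equation}\label{eq:outer}
V=\sum_{m\le N}V_m(\eta)\,\xi^{-m}+O\bigl(|\xi|^{-N-1}+e^{-\ell/4}\bigr).
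\end{equation}
\end{lemma}

\begin{proof}
As long as \(|V|\le\delta\), we have \(V'=(-1+e)V-b/\xi\) with
\(|e|\le\frac14\). Lemma~\ref{lem:lin} gives \(|V|\le C/|\xi|\) with \(C\)
independent of \(X\). For large \(X\) this is at most \(\delta/2\), so the
solution continues to the end. The same lemma applied to \(V-\tilde V\) gives
\eqref{eq:compare}. For \eqref{eq:outer}, take for \(\tilde V\) the truncated
series, multiplied by a smooth cutoff in \(|\xi|\) that vanishes on a disc
large enough to ensure \(|\tilde V|\le\delta\).
\end{proof}

For large \(|x|\) and \(0\le\arg x\le2\pi\), let \(\Gamma_x\) be the horizontal
segment from \(x-K_0|x|\) to \(x\), modified as follows. If it crosses the
square \(|\Re\xi|+|\Im\xi|<X\), the part inside is replaced by a part of the
boundary. This detour passes above the origin if \(\arg x\) is near \(0\), and
below it if \(\arg x\) is near \(2\pi\). The path \(\Gamma_x\) is admissible
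and varies continuously with \(x\).

For \(x>0\) this gives two paths \(\Gamma_x^\pm\), through \(-X\), \(\pm iX\)
and \(X\). Let \(V^\pm\) be the corresponding solutions from
Lemma~\ref{lem:sol}. Their difference on the common part \([X,x]\) is denoted
by \(D(\xi)\); it also depends on \(x\) and \(\rho\). The \emph{jump}
\(\mathcal D(x)\) is its value at the end point \(\xi=x\).

\begin{proposition}\label{prop:disp}
For a sufficiently large constant \(X_1\),
\[
V_n(\rho)=-\frac1{2\pi i}\int_{X_1}^\infty\mathcal D(x)\,x^{n-1}\,dx
+O\bigl(\Gamma(n)K_1^{-n}\bigr).
\]
\end{proposition}

\begin{proof}
Let \(\theta_j=2\pi j/N_0\) and
\(S_j=\{|x|\ge X_1,\ \theta_j\le\arg x\le\theta_{j+1}\}\) for
\(0\le j<N_0\). For \(x\in S_j\), let \(\Gamma_{j,x}\) be the segment from
\(x(1-Ke^{-i\theta_j})\) to \(x-K_0|x|\), followed by \(\Gamma_x\). This
segment has direction \(Ke^{i(\arg x-\theta_j)}-K_0\). For large \(N_0\) it is
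therefore progressive, lies in \(|\xi|\ge(K_0-1)|x|\), and \(\Gamma_{j,x}\) is
admissible. Let \(V^{(j)}(x)\) be the end value of the solution along
\(\Gamma_{j,x}\).

In the variable \(t=\xi/x\), the equation depends holomorphically on \(x\), and
the two ends of the path are fixed. A small deformation of the path does not
change the end value. Hence \(V^{(j)}\) is holomorphic near each point of
\(S_j\). By \eqref{eq:outer}, \(V^{(j)}(x)\sim\sum_mV_m(\rho)x^{-m}\) on
\(S_j\).

Along \(\Gamma_x\), the difference of the solutions attached to
\(\Gamma_{j,x}\) and to \(\Gamma_x\) satisfies \(W'=(-1+O(1/|\xi|))W\).
Moreover \(\int_{\Gamma_x}|d\xi/\xi|=O(\log|x|)\). So at the end point this
difference is \(O(|x|^Ce^{-K_0|x|})=O(e^{-K_1|x|})\). It follows that
\(V^{(j)}-V^{(j-1)}=O(e^{-K_1|x|})\) on the ray \(\arg x=\theta_j\) for
\(0<j<N_0\), and that
\(V^{(0)}-V^{(N_0-1)}=\mathcal D(x)+O(e^{-K_1x})\) for \(x>0\).

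The function \(x^{n-1}\bigl(V^{(j)}-\sum_{m\le n}V_mx^{-m}\bigr)\) is
\(O(|x|^{-2})\), so its integral over \(\partial S_j\) vanishes. Sum over
\(j\). The arcs contribute \(2\pi iV_n+O(X_1^n)\), and the rays contribute the
integrals of the jumps times \(x^{n-1}\). This is the claim.
\end{proof}

\section{The Stokes jump}\label{sec:jump}

Let \(\omega=e^{2\pi i/3}\). We use the following standard facts
\cite[\S\S9.2, 9.7]{DLMF}:
\begin{gather*}
\psi_\pm(z):=\Bi(z)\mp i\Ai(z)=2e^{\mp i\pi/6}\Ai(\omega^{\mp1}z),\qquad
\Ai\Bi'-\Ai'\Bi=1/\pi,\\
\Ai(z)+\omega\Ai(\omega z)+\bar\omega\Ai(\bar\omega z)=0 .
\end{gather*}
For \(|\arg z|\le2\pi/3\), the function
\(2\sqrt\pi\,z^{1/4}e^{\frac23z^{3/2}}\Ai(z)\) has an asymptotic expansion in
powers of \(z^{-3/2}\), with leading term \(1\), which may be differentiated.

\subsection{The inner expansion}

Let \(x>0\) and \(h=\rho x^{-1/3}\), so that \(\eta=h\xi^{1/3}\) on
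\(\Gamma_x^\pm\). Extend these paths horizontally to infinite paths
\(\Gamma^\pm\), on which \(\arg\xi\) goes from \(\pm\pi\) to \(0\). We look for
solutions \(\sum_dh^dW_d^\pm(\xi)\) of \eqref{eq:V}, formal in \(h\).

Put \(\sigma=(3\xi/4)^{2/3}\). At order \(0\), the function
\(U_0=\sqrt\sigma\,(1+W_0)\) must satisfy \(dU_0/d\sigma=\sigma-U_0^2\). We take
\(U_0^\pm=\psi_\pm'(\sigma)/\psi_\pm(\sigma)\). Then \(W_0^\pm=O(1/|\xi|)\) on
\(\Gamma^\pm\), and we may assume \(|W_0^\pm|\le\delta/2\). For real \(\xi\),
\begin{equation}\label{eq:D0}
W_0^+-W_0^-=\frac{2i}{\pi\sqrt\sigma\,(\Ai^2+\Bi^2)(\sigma)}\sim2i\,e^{-\xi}
\qquad(\xi\to+\infty).
\end{equation}
At order \(d\ge1\) we get \(W_d'=\partial_VG(W_0,0,\xi)\,W_d+g_d\), where
\(g_d\) depends only on \(W_0,\dots,W_{d-1}\). Let \(W_d^\pm\) be the solution
of polynomial growth on \(\Gamma^\pm\). Write
\(V_m(\eta)=\sum_dV_{m,d}\,\eta^d\).

\begin{lemma}\label{lem:inner}
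We have \(W_d^\pm=O(|\xi|^{d/3-1})\) on \(\Gamma^\pm\), and
\(W_d^\pm\sim\sum_{m\ge1}V_{m,d}\,\xi^{d/3-m}\) as \(\xi\to+\infty\). There is
\(c>0\) such that, for every \(N\) and for \(X\le\xi\le x\),
\[
V^\pm(\xi)=\sum_{d<N}h^dW_d^\pm(\xi)+O\bigl(|\eta|^N+e^{-cx}\bigr).
\]
\end{lemma}

\begin{proof}
Since \(G(0,\eta,\xi)=O(1/\xi)\), every term of \(g_d\) contains a factor
\(1/\xi\) or a factor \(W_j\). By induction \(g_d=O(|\xi|^{d/3-1})\), and
Lemma~\ref{lem:lin} gives the bound on \(W_d^\pm\). The formal series
\(\sum_mV_{m,d}\xi^{d/3-m}\) satisfy the same equations as the \(W_d\). The
expansion therefore follows, by induction on \(d\), from Lemma~\ref{lem:lin}
applied on \([X,\infty)\) to the difference between \(W_d^\pm\) and a
truncation. For \(d=0\) it follows from the expansion of \(\Ai\).

Let \(\tilde V=\sum_{d<N}h^dW_d^\pm\). As \(\eta\) is bounded on
\(\Gamma_x^\pm\), we have \(\tilde V=W_0^\pm+O(|h|)\), so
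\(|\tilde V|\le\delta\) for large \(x\). Replace \(h\) by \(th\) and apply
Taylor's formula in \(t\in[0,1]\). This is allowed because \(\mathcal K'\) is
star-shaped, and it gives
\(\tilde V'-G(\tilde V,\eta,\xi)=O(|h|^N|\xi|^{N/3})\). Now use
\eqref{eq:compare}, noting that \(\ell\ge(K_0-1)x\) on \([X,x]\).
\end{proof}

\subsection{Matching}

On \([X,x]\) we have \(D'=QD\), where
\(Q=\int_0^1\partial_VG\bigl(tV^++(1-t)V^-,\eta,\xi\bigr)\,dt\). Define
\[
\partial_VG(\hat V,\eta,\xi)=\sum_{m\ge0}q_m(\eta)\,\xi^{-m},\qquad
q_m(\eta)=\sum_dq_{m,d}\,\eta^d .
\]
Then \(q_0=-1\), and \(q_1=-(1-2\gamma)V_1-b=-2\gamma b\). Put
\[
I_m(\eta)=\sum_{d\ne3m-3}\frac{q_{m,d}\,\eta^d}{d/3-m+1},\qquad
\nu(\varepsilon)=\sum_{m\ge1}q_{m,3m-3}\,(3\varepsilon)^{m-1}.
\]
The series \(I_m\) solves
\(\frac13\eta I_m'+(1-m)I_m=q_m-q_{m,3m-3}\eta^{3m-3}\), with the last term
absent for \(m=0\). It therefore extends holomorphically to \(\Omega\). In
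particular \(I_0=-1\) and \(I_1=-2\log(1+r)\).

Next define real functions \(L_d\) on \([X,\infty)\) by the formal identity
\begin{equation}\label{eq:Ld}
\sum_dh^dL_d=\log\Bigl(\frac1{2i}\sum_dh^d\,(W_d^+-W_d^-)\Bigr).
\end{equation}
They are real because \(W_d^-=\overline{W_d^+}\) there. The series
\(\sum_dh^dL_d'\) is the inner expansion of \(Q\), so Lemma~\ref{lem:inner}
gives \(L_d'\sim\sum_mq_{m,d}\,\xi^{d/3-m}\). Let
\(\chi_{m,d}=\xi^{d/3-m+1}/(d/3-m+1)\) if \(d\ne3m-3\), and
\(\chi_{m,3m-3}=\log\xi\). Integration yields real constants \(c_d\) such that
\begin{equation}\label{eq:cd}
L_d(\xi)=c_d+\sum_{m\le N}q_{m,d}\,\chi_{m,d}(\xi)+O(\xi^{d/3-N})
\qquad(d<N).
\end{equation}
By \eqref{eq:D0}, \(c_0=0\).

\begin{proposition}\label{prop:jump}
As \(x\to+\infty\), \(\mathcal D(x)=2i\,(1+r)^{-2}e^{-x}e^{\Xi(x)}\), where
\(r=r(\rho)\) and
\[
\Xi(x)\sim\sum_{d\ge1}c_d\,\rho^dx^{-d/3}+\sum_{m\ge1}I_{m+1}(\rho)\,x^{-m}
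+\nu\Bigl(\frac{\rho^3}{3x}\Bigr)\log x .
\]
\end{proposition}

\begin{proof}
Fix \(N\), put \(x_1=\sqrt x\), and write \(\simeq\) for equality up to
\(O(x^{1/2-N/6})\). On \([X,x_1]\) we have \(\eta=O(x^{-1/6})\). Apply
Lemma~\ref{lem:inner} to \(D(X)\), which stays away from \(0\) by
\eqref{eq:D0}, and to \(Q\). With \eqref{eq:cd} this gives
\[
\log\frac{D(x_1)}{2i}\simeq\sum_{d<N}h^dL_d(x_1)
\simeq\sum_{d<N}c_dh^d+\sum_{m\le N}\sum_{d<N}q_{m,d}\,h^d\chi_{m,d}(x_1).
\]
On \([x_1,x]\), \eqref{eq:outer} gives
\(Q=\sum_{m\le N}q_m(\eta)\xi^{-m}+O(\xi^{-N-1})\). A primitive of
\(q_m(\eta)\xi^{-m}\) is
\(\Pi_m(\xi)=\xi^{1-m}I_m(\eta)+q_{m,3m-3}h^{3m-3}\log\xi\). Hence
\[
\int_{x_1}^xQ\,d\xi\simeq\sum_{m\le N}\bigl(\Pi_m(x)-\Pi_m(x_1)\bigr).
\]
Taylor's formula for \(I_m\) gives
\(\Pi_m(x_1)\simeq\sum_{d<N}q_{m,d}h^d\chi_{m,d}(x_1)\). When the two displays
are added, the terms in \(x_1\) cancel, and
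\[
\log\frac{\mathcal D(x)}{2i}\simeq\sum_{d<N}c_dh^d+\sum_{m\le N}\Pi_m(x).
\]
Since \(N\) is arbitrary, the proposition follows.
\end{proof}

The series \(\nu\), which produces all the logarithms, is a signed Catalan
series.

\begin{lemma}\label{lem:nu}
\(\displaystyle1+3\nu(\varepsilon)=\frac2{1+\sqrt{1+4\varepsilon}}
=1-\varepsilon+2\varepsilon^2-\cdots\).
\end{lemma}

\begin{proof}
All residues are taken coefficientwise in \(\varepsilon\). Substituting
\(\xi=\eta^3/(3\varepsilon)\) shows that \(3\nu\) is the residue at \(r=0\) of
the form \(\partial_VG(\hat V,\eta,\xi)\,d\xi\). We compare the linearisations
of \eqref{eq:core} and \eqref{eq:V}, and then use \eqref{eq:abel}:
\[
\partial_VG\,d\xi=\Bigl(1-\frac w{y^2}\Bigr)\frac{dw}\varepsilon-\frac{dr}r
=\frac{2\,dw}\varepsilon-\frac{dw}{\varepsilon y}-\frac{dy}y-\frac{dr}r .
\]
The coefficients of \(\log y\) are single-valued near \(r=0\), so \(dy/y\) has
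no residue there. Thus \(1+3\nu\) is minus the residue of
\(dw/(\varepsilon y)\) at \(r=0\). The coefficients of this form are rational
in \(r\), with poles only at \(0\), \(-1\) and \(\infty\). So \(1+3\nu\) is the
sum of its residues at \(-1\) and \(\infty\).

For \(m\ge1\), \([\varepsilon^m]\,y^{-1}=O(r^{-3})\) at infinity. Hence only the
leading term \(-r\,dr/(\varepsilon(1+r))\) contributes there, and its residue
is \(-1/\varepsilon\).

At \(r=-1\) we have \(w=0\) and \(y=O(\varepsilon)\). Equation \eqref{eq:abel}
gives \(y\,(1-y+\varepsilon\partial_wy)=0\) at this point, so \(y=0\). Write
\(y=c(\varepsilon)w+O(w^2)\). Then \eqref{eq:abel} gives
\(\varepsilon c^2+c=1\), and the residue is
\(1/(\varepsilon c)=1/\varepsilon+c\). Hence \(1+3\nu=c\).
\end{proof}

\begin{theorem}\label{thm:Vn}
There are polynomials \(\tilde P_j(\rho;\cdot)\) of degree at most
\(\lfloor j/3\rfloor\), with coefficients holomorphic in \(\Omega\), such that,
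uniformly on compact subsets of \(\Omega_0\),
\[
V_n(\rho)=-\frac{\Gamma(n)}{\pi(1+r)^2}
\Bigl(\sum_{j<J}\frac{\tilde P_j(\rho;\log n)}{n^{j/3}}
+O\Bigl(\frac{(\log n)^{\lfloor J/3\rfloor}}{n^{J/3}}\Bigr)\Bigr).
\]
They are real for real \(\rho\). Moreover \(\tilde P_0=1\),
\(\tilde P_1=c_1\rho\), \(\tilde P_2=(c_2+\frac12c_1^2)\rho^2\), and the
coefficient of \(\log n\) in \(\tilde P_3\) is \(-\rho^3/9\).
\end{theorem}

\begin{proof}
Since \(\nu(\varepsilon)=-\varepsilon/3+\cdots\), the function \(e^\Xi\)
expands in terms \(x^{-j/3}(\log x)^k\) with \(k\le j/3\). Insert this
expansion, with its remainder, in Proposition~\ref{prop:disp}. We have
\[
\int_{X_1}^\infty e^{-x}x^{n-1-j/3}(\log x)^k\,dx
=\Gamma^{(k)}(n-\tfrac j3)+O(X_1^n).
\]
By Stirling's series, \(n^{j/3}\,\Gamma^{(k)}(n-\frac j3)/\Gamma(n)\) has an
expansion in powers of \(1/n\). Its coefficients are polynomials of degree at
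most \(k\) in \(\log n\), and its leading term is \((\log n)^k\). Collecting
terms gives the statement.
\end{proof}

\section{The constant \(\kappa\)}\label{sec:kappa}

For a solution \(\psi\) of the Airy equation let
\(\mathcal R(\psi)=\psi'^3/\psi\). Put
\[
\mathcal J_\pm(\sigma)=\int_{\infty\omega^{\pm1}}^\sigma\mathcal R(\psi_\pm),
\qquad
\mathcal J(z)=\int_{+\infty}^z\mathcal R(\Ai)\quad(|\arg z|<\pi).
\]
Then \(\mathcal J_\pm(\sigma)=4e^{\pm i\pi/3}\mathcal J(\omega^{\mp1}\sigma)\).
For \(\sigma>0\), \(\mathcal J_-\) is the conjugate of \(\mathcal J_+\). As
\(\sigma\to+\infty\), \(\Im\mathcal J_+\) has an expansion in powers of
\(\sqrt\sigma\), because its derivative has an expansion with exponents in
\(1+\frac32\mathbb Z\). Let \(T\) be its constant term.

\begin{lemma}\label{lem:c1}
\(c_1=(4/3)^{1/3}\pi\,T\).
\end{lemma}

\begin{proof}
Put \(\hbar=(4/3)^{1/3}h\), so that \(\eta=\hbar\sqrt\sigma\), and write
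\(\sqrt\sigma\,(1+\sum_dh^dW_d)=U_0+\hbar U_1+\cdots\). From
\(\gamma=\eta+\cdots\) and \(b=\frac13(1+\frac14\eta+\cdots)\) we get, with
\('=d/d\sigma\),
\[
U_1'+2U_0U_1=U_0'\,(\sqrt\sigma-U_0)-\frac{U_0}{8\sqrt\sigma}.
\]
Using \(U_0'=\sigma-U_0^2\), one checks that the solution of polynomial growth
on \(\Gamma^\pm\) is
\[
U_1^\pm=\tfrac12\sigma^{3/2}\bigl(\sigma-(U_0^\pm)^2\bigr)
-\tfrac14\sigma^{1/2}U_0^\pm-\tfrac12(U_0^\pm)^2+\psi_\pm^{-2}\mathcal J_\pm .
\]
By \eqref{eq:Ld}, \((3/4)^{1/3}L_1=(U_1^+-U_1^-)/(U_0^+-U_0^-)\). Since
\(U_0^+-U_0^-=2i/(\pi\psi_+\psi_-)\), this quotient equals
\[
-\tfrac12(\sigma^{3/2}+1)(U_0^++U_0^-)-\tfrac14\sigma^{1/2}
+\pi\,\frac{\psi_-}{\psi_+}
\Bigl(\Im\mathcal J_++2\Ai\Bi\,\frac{\mathcal J_-}{\psi_-^2}\Bigr).
\]
The ratio \(\psi_-/\psi_+\) is exponentially close to \(1\). The functions
\(U_0^\pm\), \(\Ai\Bi\) and \(\mathcal J_-/\psi_-^2\) are respectively
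\(\sigma^{1/2}\), \(\sigma^{-1/2}\) and \(\sigma\) times asymptotic series in
\(\sigma^{-3/2}\). So every term other than \(\pi\Im\mathcal J_+\) has its
exponents in \(\frac12+\frac32\mathbb Z\), and contributes nothing to the
constant term.
\end{proof}

With \(t_k=\frac{3\pi}8(4k-1)\), one has \cite[\S9.9]{DLMF}
\[
z_k=-t_k^{2/3}\bigl(1+O(k^{-2})\bigr),\qquad
\Ai'(z_k)^2=\pi^{-1}t_k^{1/3}\bigl(1+O(k^{-2})\bigr).
\]
By the midpoint rule the limit \eqref{eq:Z} exists. In terms of the Hurwitz
zeta function,
\[
\mathcal Z=\frac1\pi\Bigl(\frac{3\pi}2\Bigr)^{1/3}\zeta\bigl(-\tfrac13,\tfrac34\bigr)
+\sum_{k\ge1}\Bigl(\Ai'(z_k)^2-\frac{t_k^{1/3}}\pi\Bigr),
\]
which is how the decimal values in the introduction were evaluated.

\begin{lemma}\label{lem:T}
\(T=-4\pi\mathcal Z\).
\end{lemma}

\begin{proof}
In the sector \(2\pi/3\le\arg z\le\pi\), with boundary values from above on the
negative axis, let \(\Phi(z)=\mathcal J(z)-\omega\mathcal J(\omega z)\). For
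\(\sigma>0\) we have
\(2i\Im\mathcal J_+(\sigma)=-4e^{-i\pi/3}\Phi(\omega\sigma)\). Hence the
constant term \(C\) of \(\Phi\) on the ray \(\arg z=2\pi/3\) is
\(\frac12e^{-i\pi/6}T\), and \(\Im C=-T/4\). We compute \(\Im C\) on the
negative axis.

Write \(\Ai=p+q\), with \(p=-\omega\Ai(\omega z)\) and
\(q=-\bar\omega\Ai(\bar\omega z)\). Then
\(\Phi'=\mathcal R(p+q)-\mathcal R(p)\). Put \(\tau=-z\) and
\(\zeta=\frac23\tau^{3/2}\), so that \(\Im\zeta\le0\le\Re\zeta\). The functions
\(p\) and \(q\) are \(e^{\pm i(\zeta-\pi/4)}/(2\sqrt\pi\,\tau^{1/4})\) times
asymptotic series \(1+O(1/\zeta)\). Let \(u=p'/p\) and \(\vartheta=q/p\), and
let \(W=pq'-p'q\), a constant. From \((p+q)'=u(p+q)+W/p\) we obtain
\(\Phi'=E_0+E_1\), where
\[
E_0=2u^3pq+3u^2W,\qquad
E_1=\vartheta\Bigl(u^3pq+3u^2W+\frac{3uW^2}{pq}\Bigr)
+\frac{\vartheta^2}{1+\vartheta}\,\frac{W^3}{(pq)^2}.
\]
Here \(E_0\) and the coefficients of \(\vartheta\) and of
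\(\vartheta^2/(1+\vartheta)\) are each \(\tau\) times an asymptotic series in
\(1/\zeta\). So \(E_0\) has a primitive
\(\Psi=e_0\tau^2+e_1\tau^{1/2}+O(1/\tau)\) in the sector. Also
\(E_1=O(|\tau|e^{2\Im\zeta})\) for large \(|\zeta|\) with \(\Im\zeta\le-1\).
Therefore \(\Phi-\Psi\to C\) as \(\Im\zeta\to-\infty\) along any vertical line.

Take \(\zeta_N=\pi(N+\frac14)\) and \(\tau_N=(\frac32\zeta_N)^{2/3}\). On the
half-line \(\zeta=\zeta_N-it\), \(t\ge0\), we have
\(\vartheta=e^{-2t}(1+O(1/N))\). With constants \(f_1,f_2\) independent of
\(N\), it follows that
\[
E_1\,dz=\zeta_N^{1/3}\Bigl(f_1e^{-2t}+\frac{f_2e^{-4t}}{1+e^{-2t}}
+O\Bigl(\frac{(1+t)e^{-2t}}N\Bigr)\Bigr)dt .
\]
The integral of \(E_1\) over this half-line is thus a constant multiple of
\(\tau_N^{1/2}\), up to \(o(1)\). The same holds for the value at \(z=-\tau_N\)
of \(\omega\mathcal J(\omega z)=\frac12p'^2\,(1+O(1/\zeta))\), where the
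estimate comes from one integration by parts. Altogether, for some constant
\(e_2\),
\[
\mathcal J(-\tau_N+i0)=C+e_0\tau_N^2+e_2\tau_N^{1/2}+o(1).
\]
On the other hand, \(\mathcal R(\Ai)\) is real on the real axis and has residue
\(\Ai'(z_k)^2\) at \(z_k\). For large \(N\), exactly \(N\) zeros lie in
\((-\tau_N,0)\). Hence
\[
\Im\mathcal J(-\tau_N+i0)=\pi\sum_{k\le N}\Ai'(z_k)^2
=\pi\mathcal Z+\frac{\tau_N^2}{2\pi}+o(1).
\]
Comparing constant terms gives \(\Im C=\pi\mathcal Z\).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:intro} and~\ref{thm:w}]
By Lemmas~\ref{lem:c1} and~\ref{lem:T},
\[
c_1\rho=-4\pi^2\mathcal Z\,(4/3)^{1/3}(3A)^{1/3}=\kappa A^{1/3}.
\]
The sets of \(w\) in Theorem~\ref{thm:w} correspond to relatively compact
subsets of \(\Omega_0\), as noted after \eqref{eq:f}. Now combine
Theorem~\ref{thm:Vn} with \eqref{eq:phiV}. Theorem~\ref{thm:intro} is the case
\(w=0\).
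\end{proof}

\section{Terms with free variables}\label{sec:free}

\begin{lemma}\label{lem:logA}
\(-\log A=-\log A_0+\sum_{j\ge1}\ell_j\,(4w)^j/j\), with
\(1\le\ell_j\le\frac32\) for all \(j\).
\end{lemma}

\begin{proof}
By \eqref{eq:f}, \(-\log A=-\frac32\log(1-4w)-\log f(r)\). This function is
holomorphic in \(\mathbb C\setminus[\frac14,\infty)\), with logarithmic growth
at \(\frac14\) and at infinity. On the upper side of the cut, \(r\) is negative
imaginary and \(0<\arg f<\frac\pi2\). So the imaginary part of \(-\log A\) lies
between \(\pi\) and \(\frac{3\pi}2\) there. By Cauchy's formula, the
coefficient of \(w^j\) is
\(\frac1\pi\int_{1/4}^\infty\Im(-\log A)\,w^{-j-1}dw\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Since \(A=A_0-w+O(w^2)\), Theorem~\ref{thm:w} gives
\(\varphi_m(t/m)/a_m\to e^{\lambda t}\), locally uniformly in
\(t\in\mathbb C\). For fixed \(k\) this yields
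\(a_{m+k,k}\sim a_m(\lambda m)^k/k!\sim a_{m+k}/k!\). Equation \eqref{eq:core}
shows that \((k+1)a_{n,k+1}\le a_{n,k}\), so \(a_{n,k}\le a_n/k!\), as in
\cite{Bod}. Dominated convergence then gives \(\sum_ka_{n,k}t^k\sim e^ta_n\).

Now let \(m,k\to\infty\), and put \(z=4w\). We have
\(-w\partial_w\log A=r(1-r)/(2A)\), so the equation defining \(w\) is
\(k=m\sum_j\ell_jz^j\). It has a unique solution \(z\in(0,1)\), and
Lemma~\ref{lem:logA} gives
\[
z\asymp\frac k{m+k},\qquad
\varsigma^2=m\sum_jj\ell_jz^j\asymp\frac{mz}{(1-z)^2},\qquad
\varsigma(1-z)\asymp\sqrt{\frac{mk}{m+k}}\to\infty .
\]
Regard \(\mu\) and \(A\) as functions of \(w\). By Cauchy's formula and
Theorem~\ref{thm:w},
\[
a_{m+k,k}=\frac{(m-1)!\,\mu(w)}{(2\pi)^2A(w)^mw^k}
\int_{-\pi}^\pi(1+o(1))\,\frac{\mu(we^{i\theta})}{\mu(w)}\,
\exp\Bigl(m\sum_j\frac{\ell_jz^j}j\bigl(e^{ij\theta}-1-ij\theta\bigr)\Bigr)d\theta,
\]
where the \(o(1)\) is uniform in \(\theta\). Set \(\theta=s/\varsigma\). For
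fixed \(s\), the exponent is \(-\frac12s^2+O(1/(\varsigma(1-z)))\), and the
ratio of the \(\mu\)'s tends to \(1\).

It remains to dominate the integrand. Let
\(Y=|1-ze^{i\theta}|^2/(1-z)^2\), so that \(Y\ge1+cs^2/m\) for an absolute
\(c>0\). Since \(\ell_j\ge1\), the exponential has modulus at most
\(Y^{-m/2}\). The ratio of the \(\mu\)'s has modulus at most \(4Y^{1/4}\). So
for \(m\ge4\) the integrand is \(O((1+cs^2/4)^{-1})\). By dominated
convergence, the integral is equivalent to \(\sqrt{2\pi}/\varsigma\).
\end{proof}

\section{Depth and height}\label{sec:depth}

For a node of a term, let \(d_1\) and \(d_2\) be the numbers of applications
and of abstractions among its strict ancestors. Its depth is \(d_1+d_2\). Put
\[
H_1(r)=\int_r^1\frac{s(1-s)}{(1+s)^2}\,ds,\qquad
H_2(r)=\int_r^1\frac{s^2}{1+s}\,ds,\qquad\text{so that }H=H_1+H_2 .
\]

\begin{proposition}\label{prop:joint}
In the setting of Theorem~\ref{thm:depth}, \((d_1/n,d_2/n)\) converges in law
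and in all moments to \((\lambda H_1(R),\lambda H_2(R))\).
\end{proposition}

\begin{proof}
\emph{Equation.} Let \(M(w,\varepsilon,u,v)\) count terms with a marked node of
the given type, with weight \(u^{d_1}v^{d_2}\). In a spine
\(x\,N_1\cdots N_p\), the head has \(p\) application ancestors and \(N_i\) has
\(p-i+1\). Hence
\[
M=v\,\varepsilon\,\partial_wM+\frac{uw\,M}{(1-F)(1-uF)}+S,
\]
where \(S\) counts the cases in which the marked node is the root abstraction
or belongs to the root spine:
\[
S_{\rm var}=\frac w{1-uF},\qquad S_{\rm app}=\frac{wF}{(1-F)(1-uF)},\qquad
S_{\rm abs}=F-\frac w{1-F}.
\]
Set \(u=e^{\theta_1\varepsilon}\) and \(v=e^{\theta_2\varepsilon}\). All
estimates below are uniform in \(|\theta_1|,|\theta_2|\le1\). The equation
becomes
\begin{equation}\label{eq:M}
\varepsilon\,\partial_wM=B(F)\,M-\frac{S(F)}v,\qquad
B(F)=\frac1v\Bigl(1-\frac{uw}{(1-F)(1-uF)}\Bigr).
\end{equation}

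\emph{Dispersion relation.} Take \(\rho=(3A_0)^{1/3}\), that is, \(w=0\) at the
end point. In the variable \(\xi\), the function \(p=rM\) satisfies
\[
p'=(-1+e)\,p+\frac{(1+r)S}{2v},\qquad e=1-\frac B{2\gamma}+\frac b\xi .
\]
Substitute \(\varepsilon=\eta^3/(3\xi)\). Then \(B\) vanishes at \(\eta=0\),
and \(B=2\gamma\) when \(V=1/\xi=0\). So both coefficients of this equation are
holomorphic in \((V,\eta,1/\xi)\) for small \(V\) and \(1/\xi\), and
\(e=O(1/|\xi|)\) on admissible paths. There is a unique formal solution
\(\sum_{m\ge0}p_m(\eta)\xi^{-m}\), and
\(p_n(\rho)=A_0^n\,[\varepsilon^n]M|_{w=0}\).

On each admissible path, take the solution \(p\) that vanishes at the initial
point. Lemma~\ref{lem:lin} gives \(p=O(1)\). The same lemma, applied with
\eqref{eq:outer} to the last portion of length \(|x|/2\) of the path, shows
that the end value is asymptotic to the formal solution. Now compare the
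solutions attached to \(\Gamma_{j,x}\) and \(\Gamma_x\). Their difference
satisfies \(W'=(-1+O(1/|\xi|))W+g_0\), where \(g_0\) is bounded by a constant
times the difference of the two \(V\)'s. So it is again
\(O(|x|^Ce^{-K_0|x|})\) at the end point. The proof of
Proposition~\ref{prop:disp} therefore applies and gives
\begin{equation}\label{eq:dispM}
A_0^n\,[\varepsilon^n]M|_{w=0}
=-\frac1{2\pi i}\int_{X_1}^\infty\Delta M(x)\,x^{n-1}dx
+O\bigl(\Gamma(n)K_1^{-n}\bigr).
\end{equation}
Here \(F_\pm\) and \(M_\pm\) are the solutions along \(\Gamma_x^\pm\),
\(\Delta\) denotes their difference, and \(\Delta M(x)\) is taken at the end
point.

\emph{The jump.} Let \(x\to+\infty\) and \(\varepsilon=A_0/x\). As \(\xi\) runs
over \([X,x]\), \(r\) increases from \(r_X\asymp\varepsilon^{1/3}\) to \(1\).
We have \(\Delta F=-rD/2\ne0\) and \(D=O(\xi^Ce^{-\xi})\). Moreover
\(\varepsilon\partial_w\Delta F=B_*\Delta F\), where
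\(B_*=1-w/((1-F_+)(1-F_-))\). By \eqref{eq:M}, the ratio
\(g=\varepsilon\,\Delta M/\Delta F\) satisfies
\[
\frac{dg}{dr}=k_1\,g+k_2,\qquad
k_1=-\frac r{2\varepsilon}\bigl(B(F_+)-B_*\bigr),\qquad
k_2=\frac r2\Bigl(\frac{\Delta S}{v\,\Delta F}-M_-\frac{\Delta B}{\Delta F}\Bigr).
\]
Since \(\Delta M=O(1/r)\) and \(|\Delta F|\asymp r\) at \(\xi=X\), we have
\(g(r_X)=O(\varepsilon^{1/3})\). With \(y=1-F_+\),
\[
k_1=\frac r2\Bigl(\theta_1\frac w{y^3}+\theta_2\Bigl(1-\frac w{y^2}\Bigr)\Bigr)
+O(\varepsilon)+O\Bigl(\frac{r^2|D|}\varepsilon\Bigr).
\]
As \(r^2dr/\varepsilon=(1+r)\,d\xi\), the integral \(\int_{r_X}^1|k_1|\,dr\) is
bounded. The function \(k_2\) is bounded too, because \(rM_-=O(1)\).

On any interval \([r_0,1]\) with \(r_0>0\), we have uniformly
\(F_\pm\to\frac{1-r}2\) and \(M_\pm\to\frac{1+r}{2r}S\), while \(D\) is
exponentially small. Hence, on such an interval,
\[
k_1\to-\theta_1H_1'-\theta_2H_2',\qquad
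k_2\to\Bigl[\frac r2\,\partial_FS+\frac{(1+r)\,w\,S}{2(1-F)^3}\Bigr]_{F=\frac{1-r}2,\;u=1}.
\]
Substituting the three values of \(S\) shows that the last limit is
\(\varpi_{\rm type}(r)\) in each case. Variation of constants and bounded
convergence now give
\[
g(1)\to\Lambda(\theta_1,\theta_2)
:=\int_0^1\varpi_{\rm type}(r)\,e^{\theta_1H_1(r)+\theta_2H_2(r)}\,dr .
\]

\emph{Moments.} By Proposition~\ref{prop:jump},
\(\Delta F\sim-\frac i4e^{-x}\) at the end point. So \eqref{eq:dispM} and
Theorem~\ref{thm:intro} yield
\[
[\varepsilon^n]M|_{w=0}=n\,a_n\bigl(\lambda\Lambda(\theta_1,\theta_2)+o(1)\bigr).
\]
On the left, the coefficient of \(\theta_1^i\theta_2^j/(i!\,j!)\) is the sum of
\(d_1^id_2^j\) over all marked closed terms with \(n-i-j\) abstractions. We
extract it by Cauchy's formula and use \(a_{n+i+j}\sim(\lambda n)^{i+j}a_n\). A
closed term with \(n\) abstractions has \(n\) or \(n-1\) nodes of each type, so
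\[
\mathbb E\bigl[(d_1/n)^i(d_2/n)^j\bigr]\to
\int_0^1\lambda\varpi_{\rm type}\,(\lambda H_1)^i(\lambda H_2)^j\,dr .
\]
The variables are bounded, so convergence in law follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The limit law is that of \((d_1+d_2)/n\) in Proposition~\ref{prop:joint}.
Integration by parts gives
\[
\int_0^1\varpi_{\rm var}H=2\ln^22-\tfrac{11}{12},\qquad
\int_0^1\varpi_{\rm abs}H=2\ln^22+7\ln2-\tfrac{139}{24}.
\]
The first integral gives \(\alpha\). Averaging over the three types gives
\(\beta\).

Let \(h_*=\lambda H(0)=\lambda(4\ln2-\frac52)\), and fix \(\delta>0\). If the
height exceeds \((h_*+2\delta)n\), then at least \(\delta n-1\) nodes have
depth greater than \((h_*+\delta)n\). The expected number of such nodes is
\(o(n)\), so this event has probability \(o(1)\).

For the lower bound, number the abstractions \(0,\dots,n-1\) in preorder. The
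\(i\)-th has \(d_2\le i\). For abstractions, \(\lambda H_2(R)\) is uniform on
\([0,1]\). So the sum of the nonnegative numbers \(i-d_2\) has expectation
\(o(n^2)\), and the expected number of abstractions with \(i-d_2>\delta n\) is
\(o(n)\). Let \(\phi\) be the continuous increasing function on \([0,1]\) with
\(\lambda H=\phi(\lambda H_2)\); then \(\phi(1)=h_*\). By
Proposition~\ref{prop:joint}, the expected number of abstractions whose depth
is less than \((\phi(d_2/n)-\delta)n\) is also \(o(n)\). With probability
\(1-o(1)\), some abstraction with \(i\ge(1-\delta)n\) lies in neither
exceptional set. Its depth is at least \((\phi(1-2\delta)-\delta)n\), and
\(\delta\) is arbitrary.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

The whole expansion of \(a_n\) is read from one exponentially small jump, and
Proposition~\ref{prop:jump} separates its three sources. The constants \(c_d\)
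come from the turning point and do not depend on \(w\). The functions \(I_m\)
carry the jump from the turning point to \(w\); the first of them gives the
prefactor \(\mu\). The residue \(\nu\) gives the logarithms. In particular, no
expansion of \(a_n/((n-1)!\,\lambda^n)\) in pure powers of \(n^{-1/3}\) holds
beyond the order \(n^{-2/3}\). The fits in \cite{Bod} used such powers only,
which may account for the small error in the fitted value of \(\kappa\).

\paragraph{Higher constants.}
Equations \eqref{eq:Ld} and \eqref{eq:cd} give each \(c_d\) as the finite part
of an iterated integral of Airy functions. We have reduced only \(c_1\) to a
sum over Airy zeros. We do not know whether the others have comparable forms.

\paragraph{Fluctuations.}
Theorem~\ref{thm:depth} gives the height to first order only. The order and the
law of its fluctuations remain open.

\end{document}
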